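\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\e}{\mathbf e}
\title[Bounds for the simple cubic Ising model]{Rigorous bounds on the partition function and the critical temperature of the simple cubic Ising model in zero field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
No Onsager-type formula is known for the partition function (PF) or the critical temperature $T_c$ of the three dimensional (3D) Ising model. Wei (2019) inferred empirical expressions for both from the lattice Green function (LGF). We prove two inequalities that connect the model with the simple cubic LGF. The first gives an explicit lower bound for the PF throughout the high temperature phase. It has no free parameter and is exact through sixth order of the high temperature expansion. The second bounds the nearest-neighbour correlation in terms of Watson's integral. Together with a local condition for finite susceptibility, it gives $\epsilon/kT_c\le\tanh^{-1}0.2224<0.22618$, where $\epsilon$ is the interaction energy. The best previous rigorous upper bound known to us is the computer-assisted bound $0.22939\ldots$ of Qiu (2026), and the Monte Carlo value is $0.221655$. Our proof can be checked by hand.
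\end{abstract}

{\small Keywords: 3D Ising model, Critical temperature, Lattice Green function, Correlation inequalities, Reflection positivity}

\section{Introduction}

The simple cubic Ising model has a spin $\sigma_x=\pm1$ at each site of $\mathbb Z^3$. In zero field, the PF of a cube $\Lambda$ with $N$ sites and its thermodynamic limit are
\[
Q_\Lambda=\sum_\sigma\exp\Big(z\sum_{\{x,y\}\subset\Lambda,\ |x-y|=1}\sigma_x\sigma_y\Big),\qquad
\phi(z)=\lim_{N\to\infty}\frac1N\log Q_\Lambda ,
\]
where $z=\epsilon/kT>0$. We write $z_c=\epsilon/kT_c$ for the threshold of spontaneous magnetization.

On the square lattice, Kramers and Wannier (1941) located $z_c$ and Onsager (1944) found $\phi$. In 3D one has long series for $\phi$ (e.g., Guttmann and Enting, 1993) and the Monte Carlo estimate $z_c=0.221654626(5)$ (Ferrenberg et al., 2018). Simple closed forms face obstructions: for example, Li et al. (2026) show that the PF per site is not holonomic. Wei (2019) used a relation between the honeycomb and simple cubic LGFs to propose the empirical partition function (EPF)
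\begin{equation}\label{epf}
\frac12\int\log\Big[2\sqrt{2\cosh^32z+3\sinh^22z+2}-2\alpha\sinh2z\sum_{i=1}^3\cos\omega_i\Big],
\qquad \alpha\in[\sqrt2,\sqrt3].
\end{equation}
Here and below, $\int$ without a differential is the average over $\omega\in[-\pi,\pi]^3$. This range of $\alpha$ puts $z_c$ between about $0.2125$ and $0.2772$. The choice $\alpha=\sqrt2$, which Wei favours in the comparison with the series, gives the upper end.

Rigorous information on $z_c$ comes from two directions. Lower bounds follow from comparison with self-avoiding walks (Fisher, 1967). The infrared bound of Fr\"ohlich et al. (1976) gives $z_c\le W/6=0.25273\ldots$, where $W=1.51638605\ldots$ is the integral of Watson (1939). Qiu (2026) recently improved both sides to
\begin{equation}\label{qiu}
0.2164203<z_c<0.2293911 .
\end{equation}
For the upper side, Qiu first sharpens the infrared bound, which gives $z_c\le\frac14\log(1+W)=0.2307\ldots$. A computer-verified combination of 120 relations on a shell of 18 spins then gives Eq. (\ref{qiu}).

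Here we replace the EPF by a proved bound built from the simple cubic LGF, and we lower the upper bound on $z_c$ to $0.22618$. This removes about $41\%$ of the distance from Qiu's upper bound to the Monte Carlo value.

\section{The form of the bounds for the simple cubic Ising model}

Put $t=\tanh z$ and $C=\coth 2z$. For $w\ge3$ define the LGF $P$ and a companion function $R$ by
\[
P(w)=\int\frac1{w-\cos\omega_1-\cos\omega_2-\cos\omega_3},\qquad
R(w)=\frac13\Big(w-\frac1{P(w)}\Big).
\]
In particular $P(3)=W/3$.

\begin{theorem}\label{thm1}
For $0<z\le\frac14\log(1+W)$, the equation $u_0=R(C+2u_0)$ has exactly one solution $u_0(z)$ with $C+2u_0\ge3$, and
\[
\phi(z)\ge\phi_0(z):=\log2+3\int_0^zu_0(z')\,{\rm d}z' .
\]
Moreover $\phi-\phi_0=9t^8+O(t^{10})$ as $z\to0$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm2}
The critical coupling satisfies $\tanh z_c\le0.2224$. Hence $z_c<0.22618$ and $kT_c/\epsilon>4.4212$.
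\end{theorem}

Both proofs rest on the next two subsections.

\subsection{Notation and known facts}

Let $\av{\cdot}$ be the infinite-volume state with free boundary conditions. By Griffiths' inequalities it is the limit along any sequence of finite sets increasing to $\mathbb Z^3$. It has all the lattice symmetries, and products of spins have nonnegative expectation (e.g., Friedli and Velenik, 2017). The letter $j$ runs over the six neighbours $\pm\e_1,\pm\e_2,\pm\e_3$ of the origin. Put
\[
G(x)=\av{\sigma_0\sigma_x},\qquad u=G(\e_1),\qquad A=C-u>0,\qquad S=\sum_j\sigma_j .
\]
Then $\phi(z)=\log2+3\int_0^zu\,{\rm d}z'$. Given all other spins, $\sigma_0$ has mean $\tanh zS$ (Callen, 1963). We also use three published results.

a. \emph{Sharpness} (Aizenman et al., 1987). If $z<z_c$, then $\chi=\sum_xG(x)<\infty$.

b. \emph{Reflection positivity} (Fr\"ohlich et al., 1978). Let $\theta$ be the reflection in a plane $x_1=n$, $x_1=n+\frac12$ or $x_1+x_2=n$, with $n\in\mathbb Z$. Then $\av{\overline{\theta\Phi}\,\Phi}\ge0$ for each local function $\Phi$ of the spins in one closed half-space. For planes through the origin this remains true when the origin is deleted, because the two sides are still independent mirror images given the spins on the plane.

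c. \emph{The Gaussian inequality} (Newman, 1975). In a zero-field Ising ferromagnet,
\[
\av{\sigma_1\cdots\sigma_6}\le\sum_{i=2}^6\av{\sigma_1\sigma_i}\Big\langle\prod_{l\ne1,i}\sigma_l\Big\rangle .
\]

\subsection{Two inequalities from four copies of the model}

The next lemma is an application of the method of Ellis and Monroe (1975). We prove it in the form that we need.

\begin{lemma}\label{four}
Consider a finite Ising model with nonnegative pair couplings.

{\rm(i)} Let $h^{(1)},\dots,h^{(6)}$ be nonnegative site-dependent fields. For $I\subset\{1,\dots,6\}$, let $\ell(I)$ be the mean of a fixed spin $\sigma_x$ in the field $\sum_{i\notin I}h^{(i)}-\sum_{i\in I}h^{(i)}$. For every partition $I_1,\dots,I_n$ of $\{1,\dots,6\}$,
\begin{equation}\label{super}
\sum_{l=1}^n\big[\ell(\emptyset)-\ell(I_l)\big]\le2\ell(\emptyset).
\end{equation}

{\rm(ii)} In zero field, let $p$ be the joint law of four distinct spins. Identify each of their configurations with its negative. Let $\Pi_\pm$ be the product of $p(\sigma)$ over representatives of the four classes with $\sigma_1\sigma_2\sigma_3\sigma_4=\pm1$. Then $\Pi_+\le\Pi_-$.
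\end{lemma}

\begin{proof}
Let $h_1,h_2,h_3\ge0$ be fields. Take independent copies $\sigma^1,\dots,\sigma^4$ in the fields $h_1+h_2+h_3$, $h_1+h_2-h_3$, $h_1-h_2+h_3$ and $h_1-h_2-h_3$. At each site make the orthogonal change of variables
\begin{align*}
\xi^1&=\tfrac12(\sigma^1+\sigma^2+\sigma^3+\sigma^4),&\xi^2&=\tfrac12(\sigma^1+\sigma^2-\sigma^3-\sigma^4),\\
\xi^3&=\tfrac12(\sigma^1-\sigma^2+\sigma^3-\sigma^4),&\xi^4&=\tfrac12(-\sigma^1+\sigma^2+\sigma^3-\sigma^4).
\end{align*}
With couplings $K_{xy}\ge0$, the joint weight is
\[
\exp\Big(\sum_{\{x,y\}}K_{xy}\,\xi_x\cdot\xi_y+2\sum_x\sum_{i=1}^3h_i(x)\xi^i_x\Big).
\]
This is a power series with nonnegative coefficients. At one site, $\xi$ takes 16 values: the eight points with one coordinate $\pm2$ and the others $0$, and the eight points of $\{\pm1\}^4$ with product $1$. Every monomial has a nonnegative sum over the first set, by sign symmetry. The same holds for the second set, which is a group on which monomials are characters. So every monomial in the $\xi$'s has nonnegative expectation.

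(i) For disjoint $I,I'$, let $h_2$, $h_3$ and $h_1$ be the sums of the $h^{(i)}$ over $I$, over $I'$ and over the remaining indices. The nonnegativity of the mean of $\xi_x^4$ reads
\[
\ell(\emptyset)+\ell(I\cup I')\le\ell(I)+\ell(I').
\]
Thus $I\mapsto\ell(\emptyset)-\ell(I)$ is superadditive. By spin reversal its value on the full set is $2\ell(\emptyset)$.

(ii) Let $\psi(\pm2)=\pm1$ and $\psi=0$ otherwise. The one-site sum of $\psi(\xi^i)$ times a monomial is also nonnegative. Hence $\psi(\xi_1^1)\psi(\xi_2^2)\psi(\xi_3^3)\psi(\xi_4^4)$ has nonnegative mean. The event $\xi_1^1=\xi_2^2=\xi_3^3=\xi_4^4=2$ says that the four copies show $({+}{+}{+}{-})$, $({+}{+}{-}{+})$, $({+}{-}{+}{+})$ and $({+}{-}{-}{-})$. It therefore has probability $\Pi_-$. Changing one $2$ to $-2$ reverses one spin in every copy, which exchanges $\Pi_-$ and $\Pi_+$. So the mean equals $8(\Pi_--\Pi_+)$.
\end{proof}

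\section{A lower bound for the PF}

We prove Theorem \ref{thm1} through an inequality that runs in the opposite direction to that of Simon (1980).

Work first in a cube centred at the origin, and condition on $\sigma_0=1$. Apply Lemma \ref{four}(i) at $x\ne0$, with $h^{(j)}$ equal to $z$ at $j$ and $0$ elsewhere. Then $\ell(\emptyset)=\av{\sigma_0\sigma_x}_\Lambda$ and
\[
\ell(\{j\})=\frac{\av{\sigma_0\sigma_xe^{-2z\sigma_0\sigma_j}}_\Lambda}{\av{e^{-2z\sigma_0\sigma_j}}_\Lambda}
=\frac{C\av{\sigma_0\sigma_x}_\Lambda-\av{\sigma_j\sigma_x}_\Lambda}{C-\av{\sigma_0\sigma_j}_\Lambda}.
\]
Use the partition into singletons and let $\Lambda\uparrow\mathbb Z^3$. This gives $\sum_j[G(x-j)-uG(x)]\le2AG(x)$. With $w=C+2u$, we obtain
\begin{equation}\label{reverse}
wG(x)\ge A\,\delta_{x,0}+\frac12\sum_jG(x-j)\qquad(x\in\mathbb Z^3),
\end{equation}
where the case $x=0$ is an identity.

Let $c_n$ be the number of $n$-step closed walks from the origin. Since $G\ge0$, iteration of Eq. (\ref{reverse}) gives
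\[
1=G(0)\ge\frac Aw\sum_{n\ge0}c_n(2w)^{-n}.
\]
The series must converge, so $w\ge3$, and its sum is then $wP(w)$. As $A=w-3u$, the inequality becomes
\begin{equation}\label{ulow}
u\ge R(C+2u).
\end{equation}

Put $v=1/(2w)$. By the renewal identity, $6vR=1-1/(wP)$ is the generating function of walks that end at their first return to the origin. So $R$ has nonnegative coefficients in $v$. From $c_2,c_4,c_6,c_8=6,90,1860,44730$,
\begin{equation}\label{Rser}
R=v+9v^3+166v^5+3789v^7+\cdots .
\end{equation}
Thus $y\mapsto y-R(C+2y)$ is continuous and strictly increasing to $+\infty$ on $y\ge(3-C)/2$. At the left end its value is $(3-C)/2-1+1/W$, which is nonpositive exactly when $e^{4z}\le1+W$. Hence $u_0$ exists and is unique, and Eq. (\ref{ulow}) gives $u\ge u_0$. Integration gives $\phi\ge\phi_0$.

Finally, substitution of $v=t/(1+t^2+4tu_0)$ in Eq. (\ref{Rser}) gives $u_0=t+4t^3+40t^5+432t^7+O(t^9)$. Therefore
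\begin{equation}\label{phi0}
\phi_0=\log2+3\log\cosh z+3t^4+22t^6+\tfrac{357}2t^8+O(t^{10}).
\end{equation}
The exact series (Guttmann and Enting, 1993) has the same terms, with $\frac{375}2$ in place of $\frac{357}2$. This proves Theorem \ref{thm1}.\qed

\section{A lower bound for the critical temperature}

We derive two conditions that must hold when $\frac18\log5\le z<z_c$. We then show that the six neighbours of a site cannot satisfy both at $t=0.2224$.

\subsection{A local condition for finite susceptibility}

\begin{proposition}\label{local}
If $\frac18\log5\le z<z_c$, then $J:=\av{S(S-6\sigma_0)}>0$.
\end{proposition}

\begin{proof}
Put $f(S)=S-6\tanh zS$. The assumption gives $\tanh4z\ge\frac23$, and so $\tanh2z\ge\frac13$. Hence $f(2)\le0$ and $f(4)\le0$.

Fix $x$ with $|x|>1$, and let $X$ be the average of the spins over the orbit of $x$ under the cubic point group. Work in a large cube $\Lambda$ centred at the origin. Let $\ell(I)$ be the conditional mean of $X$, given that the neighbours of the origin are negative exactly on $I$. The conditioning acts on the outer spins through six fields, with $h^{(j)}=z$ at the outer sites adjacent to $j$. Eq. (\ref{super}) is linear, so it holds for this $\ell$. Also $0\le\ell(\emptyset)\le1$, and $\ell$ is invariant under the point group.

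The partition into singletons gives $\ell(I)\ge\frac23\ell(\emptyset)$ for $|I|=1$. The neighbours can also be split into three opposite pairs, or into the three perpendicular pairs $\{\e_1,\e_2\}$, $\{-\e_2,\e_3\}$, $\{-\e_3,-\e_1\}$. Hence $\ell(I)\ge\frac13\ell(\emptyset)$ for every $I$ with $|I|=2$. It follows that
\[
\ell(I)f(S)\le\tfrac16\ell(\emptyset)\,Sf(S)
\]
for $S=4$ and $S=2$. Equality holds for $S=6$ and $S=0$, and spin reversal covers $S<0$. Replacing $\sigma_0$ by its conditional mean, we get
\[
\av{X(S-6\sigma_0)}_\Lambda\le\tfrac16\ell(\emptyset)\av{S(S-6\sigma_0)}_\Lambda .
\]

Suppose that $J\le0$, and let $\Lambda\uparrow\mathbb Z^3$. Then $\av{\sigma_x(S-6\sigma_0)}\le0$ for all $|x|>1$. This quantity equals $J/6\le0$ for $|x|=1$, and $6u-6<0$ for $x=0$. But its sum over $x$ is $6\chi-6\chi=0$, a contradiction.
\end{proof}

\subsection{The internal energy and Watson's integral}

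Let $z<z_c$. Then $\widehat G(\omega)=\sum_xG(x)e^{i\omega\cdot x}$ is a continuous symmetric function of the three variables $\eta_i=1-\cos\omega_i\in[0,2]$. Put
\[
E=\eta_1+\eta_2+\eta_3,\qquad B(\eta_1,\eta_2,\eta_3)=AE-E^2\widehat G,\qquad \bar B=\int B .
\]
The infrared bound of Qiu (2026) says that $B\ge0$. We need the shape of $B$ as well as its sign. We obtain it from the spectral representation and from diagonal reflections, as in the monotonicity arguments of Aizenman and Duminil-Copin (2021).

\begin{lemma}\label{shape}
Let $0<z<z_c$. Then:

{\rm(i)} $B$ is nondecreasing and concave in each $\eta_i$, and $B(0,0,0)=0$;

{\rm(ii)} $B(2,0,\eta_3)\ge B(1,1,\eta_3)$;

{\rm(iii)} $B\ge\frac13\bar B\,(E-E^2/12)$.
\end{lemma}

\begin{proof}
(i) Let $H_x$ be the sum of the five neighbouring spins of $x$ other than $\sigma_{x-\e_1}$, and set
\[
F_x=\sigma_x\,\frac{\cosh2z+e^{-2z\sigma_xH_x}}{\sinh2z}.
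\]
Let $\mathbb E_x$ be the conditional mean given all spins except $\sigma_x$. For any function $\varphi$ we have $\mathbb E_x[\varphi(\sigma_x)e^{-2z\sigma_x(H_x+\sigma_{x-\e_1})}]=\mathbb E_x[\varphi(-\sigma_x)]$. Together with $e^{2z\sigma\sigma'}=\cosh2z+\sigma\sigma'\sinh2z$, this gives
\begin{equation}\label{back}
\mathbb E_x[F_x]=\sigma_{x-\e_1},\qquad \av{\sigma_xF_x}=2C-u=u+2A .
\end{equation}

Fix $\kappa=(\omega_2,\omega_3)$. Put $g(n)=\sum_{y\in\mathbb Z^2}G(n,y)e^{i\kappa\cdot y}$ for $n\ge0$, and \emph{define} $g(-1)=g(1)+2A$. Let $\theta$ be the reflection in $x_1=\frac12$. The functions $Y_{0,y}=F_{(1,y)}$ and $Y_{n,y}=\sigma_{(n,y)}$ $(n\ge1)$ depend only on spins with $x_1\ge1$. By Eq. (\ref{back}) and its mirror image,
\[
\av{\theta Y_{m,y'}\,Y_{n,y}}=
\begin{cases}G(m+n-1,\,y-y'),&m+n\ge1,\\ G(1,\,y-y')+2A\,\delta_{y,y'},&m=n=0.\end{cases}
\]
Apply reflection positivity to linear combinations of the sums $\sum_ye^{i\kappa\cdot y}Y_{n,y}$ over a square. Divide by its area and let the square grow. This shows that the matrix $(g(m+n-1))_{m,n\ge0}$ is positive semidefinite. Reflection in $x_1=0$ shows the same for $(g(m+n))_{m,n\ge0}$.

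By Stieltjes' moment theorem, $g(n-1)=\int\lambda^n\,{\rm d}\nu(\lambda)$ for $n\ge0$, with $\nu$ a positive measure on $[0,\infty)$. Since $g(n)\to0$, $\nu$ is carried by $[0,1)$. Summing $g(0)+2\sum_{n\ge1}g(n)\cos n\omega_1$ gives
\[
\widehat G=\int_{(0,1)}\frac{{\rm d}\rho(\lambda)}{\eta_1+s_\lambda},\qquad
s_\lambda=\frac{(1-\lambda)^2}{2\lambda},\qquad {\rm d}\rho=\frac{1-\lambda^2}2\,{\rm d}\nu .
\]
The mass of $\rho$ is at most $[g(-1)-g(1)]/2=A$. The function $E^2/(\eta_1+s)$ has $\eta_1$-derivative
\[
1-\Big(\frac{s-\eta_2-\eta_3}{\eta_1+s}\Big)^2,
\]
which is nondecreasing and at most $1$. So $E^2\widehat G$ is convex in $\eta_1$ with slope at most $A$. Symmetry and $\chi<\infty$ complete (i).

(ii) Put
\[
d(n)=\sum_{x:\ x_1+x_2=n}G(x)\,e^{i\pi(x_1-x_2)/2+i\omega_3x_3}.
\]
For odd $n$, the exchange of $x_1$ and $x_2$ shows that $d(n)=0$. For even $n$, apply reflection positivity in $x_1+x_2=n/2$ to the sum of the spins, with these phases, over a large piece of the plane $x_1+x_2=n$. This reflection preserves $x_1-x_2$ and $x_3$, so we get $d(n)\ge0$. Therefore
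\[
\widehat G(\pi,0,\omega_3)=\sum_ni^nd(n)\le\sum_nd(n)=\widehat G(\tfrac\pi2,-\tfrac\pi2,\omega_3).
\]
The two points have the same value of $E$, and (ii) follows.

(iii) Let $B_n$ be the value of $B$ at a corner of $[0,2]^3$ with $n$ coordinates equal to $2$. Under $\int$ the $\eta_i$ are independent with mean $1$. Jensen's inequality in each variable, (ii) and monotonicity give
\[
0\le\bar B\le B(1,1,1)\le B(2,0,1)\le B_2\le B_3 .
\]
By (ii), concavity and symmetry,
\[
B_1\ge B(1,1,0)\ge\tfrac12B(2,1,0)+\tfrac12B(0,1,0)\ge\tfrac12\bar B+\tfrac14B_1 ,
\]
so $B_1\ge\frac23\bar B$. Thus $B_n\ge\frac13\bar B\,[2n-\binom n2]$ for $n=0,1,2,3$.

Now round each $\eta_i$ independently to $2$ with probability $\eta_i/2$, and otherwise to $0$. By separate concavity, $B(\eta)$ is at least the mean of the resulting $B_n$. The mean of $2n$ is $E$, and the mean of $\binom n2$ is $\frac14\sum_{i<l}\eta_i\eta_l\le E^2/12$.
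\end{proof}

The next result says that $u$ can barely exceed $1-1/W=0.3405\ldots$, the return probability of the simple random walk.

\begin{proposition}\label{energy}
If $\frac18\log5\le z<z_c$, then
\begin{equation}\label{uup}
W(1-u)\ge1-\frac{C+2u-3}{84}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\int E^{-1}=W/3$, $\int E=3$ and $\int E^2=21/2$. Fourier inversion gives
\[
\int\widehat G=1,\qquad\int E\widehat G=3(1-u),\qquad
\int E^2\widehat G=\tfrac14\av{(S-6\sigma_0)^2}=9(1-u)+\tfrac14J .
\]
Put $\Delta=A-3(1-u)=C+2u-3$. Then
\[
\int\frac B{E^2}=\frac{AW}3-1,\qquad\int\frac BE=\Delta,\qquad\bar B=3\Delta-\frac J4<3\Delta,
\]
where the last step is Proposition \ref{local}.

Multiply Lemma \ref{shape}(iii) by $(1/E-2/7)^2$ and integrate. Since $\int(1-2E/7)^2=1/7$,
\[
\frac{AW}3-1-\frac47\Delta+\frac4{49}\bar B\ \ge\ \frac{\bar B}3\Big(\frac W3-\frac47+\frac{12}{49}-\frac1{84}\Big).
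\]
As $W/3<7/12$, it follows that
\[
\frac{AW}3-1\ \ge\ \frac47\Delta-\Big(\frac7{12}-\frac W3\Big)\frac{\bar B}3\ \ge\ \Big(\frac W3-\frac1{84}\Big)\Delta .
\]
Substituting $A-\Delta=3(1-u)$ gives Eq. (\ref{uup}).
\end{proof}

\subsection{The six neighbours of a site: proof of Theorem \ref{thm2}}\label{six}

Fix $t=0.2224$, so that $z=0.226179\ldots>\frac18\log5$, and suppose that $z<z_c$.

Let $\av{\cdot}^\circ$ be the free state on $\mathbb Z^3$ with the origin deleted. By symmetry, the even correlations of the six neighbours in this state are given by five nonnegative numbers:
\begin{gather*}
a=\av{\sigma_{\e_1}\sigma_{\e_2}}^\circ,\qquad b=\av{\sigma_{\e_1}\sigma_{-\e_1}}^\circ,\qquad
\Sigma_6=\Big\langle\prod_j\sigma_j\Big\rangle^\circ,\\
q=\av{\sigma_{\e_1}\sigma_{-\e_1}\sigma_{\e_2}\sigma_{\e_3}}^\circ,\qquad
r=\av{\sigma_{\e_1}\sigma_{-\e_1}\sigma_{\e_2}\sigma_{-\e_2}}^\circ .
\end{gather*}
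The sums over all pairs and all quadruples are $\Sigma_2=12a+3b$ and $\Sigma_4=12q+3r$. We shall derive both $\Sigma_4>0.5095$ and $\Sigma_4<0.5094$.

\medskip
a. \emph{Constraints valid at every temperature.} Apply reflection positivity to $\sigma_{\e_1}-\sigma_{\e_2}$ in the plane $x_1+x_2=0$. Apply it also to $\sigma_{\e_1}-\lambda\sum_{j\perp\e_1}\sigma_j$ in the plane $x_1=0$, and minimize over real $\lambda$. The results are
\begin{equation}\label{ab}
b\le a,\qquad 4a^2\le b(1+2a+b).
\end{equation}
The Gaussian inequality then gives
\begin{equation}\label{s6}
\Sigma_6\le4aq+br\le a\Sigma_4/3 .
\end{equation}

Next apply Lemma \ref{four}(ii) to the quadruples that define $q$ and $r$. Let $m$ be the four-spin correlation and $c$ the correlation of the last two spins, so that $(m,c)=(q,a)$ or $(r,b)$. The first two spins have correlation $b$, and the other four pairs have correlation $a$. Thus $\Pi_+\le\Pi_-$ reads
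\[
\big[(1+m+b+c)^2-16a^2\big](1+m-b-c)^2\le\big[(1-m)^2-(b-c)^2\big]^2 .
\]
Factoring a difference of squares turns this into
\begin{equation}\label{psi}
\Psi(m,c):=(m-bc)(1+m^2-b^2-c^2)-2a^2(1+m-b-c)^2\le0 .
\end{equation}

\medskip
b. \emph{A lower bound for $\Sigma_4$.} Put
\[
Z(h)=\av{\cosh hS}^\circ=\cosh^6h\,\big(1+\Sigma_2\tanh^2h+\Sigma_4\tanh^4h+\Sigma_6\tanh^6h\big).
\]
Restoring the origin gives $6u=Z'(z)/Z(z)$ and $\av{S^2}=Z''(z)/Z(z)$, where
\begin{align*}
\frac{Z'(z)}{\cosh^6z}&=6t+(2t+4t^3)\Sigma_2+(4t^3+2t^5)\Sigma_4+6t^5\Sigma_6,\\
\frac{Z''(z)}{\cosh^6z}&=6+30t^2+(2+22t^2+12t^4)\Sigma_2\\
&\qquad+(12t^2+22t^4+2t^6)\Sigma_4+(30t^4+6t^6)\Sigma_6 .
\end{align*}
We have $t^2=0.04946176$ and $C=(1+t^2)/(2t)<2.359402$. To within $10^{-9}$,
\[
t^3=0.011000295,\quad t^4=0.002446466,\quad t^5=0.000544094,\quad t^6=0.000121006 .
\]

Proposition \ref{energy} and $W<1.516387$ give
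\[
u\le\frac{0.516387-0.640598/84}{1.516387-1/42}<0.340861 .
\]
So $Z'<2.04517\,Z$. Proposition \ref{local} gives $Z''>6Z'$. Rounding every coefficient in the direction that weakens the inequality, we obtain
\begin{align}
0.38764\,\Sigma_2+0.04008\,\Sigma_4&<0.71077,\label{L1}\\
0.18471\,\Sigma_2+0.37707\,\Sigma_4+0.05454\,\Sigma_6&>0.52254.\notag
\end{align}
A nonnegative multiple of $\Sigma_6$ was dropped in Eq. (\ref{L1}). That inequality gives $a\le\Sigma_2/12<0.153$, so $\Sigma_6\le0.051\,\Sigma_4$ by Eq. (\ref{s6}). Hence
\begin{equation}\label{L2}
0.18471\,\Sigma_2+0.37986\,\Sigma_4>0.52254 .
\end{equation}
Subtract $0.04008$ times Eq. (\ref{L2}) from $0.37986$ times Eq. (\ref{L1}). This gives $0.13984\,\Sigma_2<0.24905$. Using Eq. (\ref{L2}) once more,
\begin{equation}\label{need}
\Sigma_2<1.781,\qquad\Sigma_4>0.5095 .
\end{equation}

In particular $4a+b<0.5937$. If $a\ge0.1348$, then $b\le0.0545$ and $2a+b\le0.3241$. This would give $b(1+2a+b)<0.0722<4a^2$, contrary to Eq. (\ref{ab}). Therefore
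\begin{equation}\label{region}
0\le b\le a\le0.1348,\qquad4a+b\le0.5937 .
\end{equation}
In this region, for $c\in\{a,b\}$ and $0\le m\le1$,
\[
\partial_m\Psi=1+3m^2-b^2-c^2-2bcm-4a^2(1+m-b-c)>0 .
\]
So any $m\in[0,1]$ with $\Psi(m,c)>0$ is a strict upper bound for the corresponding four-spin correlation.

\medskip
c. \emph{The bound $q<0.03385$.} Take $m=0.03385$ and $c=a$. Write $\Psi=UV-2a^2M^2$ with
\[
U=m-ab,\qquad V=1+m^2-a^2-b^2,\qquad M=1+m-a-b .
\]
In the region (\ref{region}) we have $U>0$, $M>a$ and $V>4aM$. Hence
\[
\partial_a\Psi=-bV-2aU-4aM(M-a)\le0,\qquad\partial_b\Psi=-aV-2bU+4a^2M\le0 .
\]
By increasing first $a$ and then $b$, we see that the minimum is attained on the segment $4a+b=0.5937$, $0.11874\le a\le0.1348$.

On this segment $b/a\ge0.404$, $V\le1$, $U\le0.034$, $M\ge0.796$ and $M+3a\ge1.152$. The derivative along it is
\[
\partial_a\Psi-4\partial_b\Psi=(4a-b)V+(8b-2a)U-4aM(M+3a)\le0.272a-0.728b<0 .
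\]
So the minimum is at $(a,b)=(0.1348,\,0.0545)$. There $UV>0.02597$ and $2a^2M^2<0.02593$. Thus $\Psi>0$ throughout the region, and $q<0.03385$.

\medskip
d. \emph{The bound $r<0.0344$.} Take $m=0.0344$ and $c=b$. Then
\[
\Psi=L(b)-2a^2(1.0344-2b)^2,\qquad L(b)=(m-b^2)(1+m^2-2b^2).
\]
Eq. (\ref{region}) gives $b<0.12$. On $[0,0.12]$ the function $L$ is decreasing and concave, and $L(0.0545)>0.03128$.

If $b\le0.0545$, Eq. (\ref{ab}) gives $2a^2\le0.663\,b$. The function $b(1.0344-2b)^2$ increases on this interval, so $\Psi>0.03128-0.03095>0$.

If $0.0545\le b\le0.12$, then
\[
\Psi\ge L(b)-\tfrac18(0.5937-b)^2(1.0344-2b)^2 .
\]
A product of positive decreasing affine functions is convex, so the right side is concave. It exceeds $0.03128-0.03113$ at $b=0.0545$, and $0.0194-0.0178$ at $b=0.12$. Hence it is positive on the whole interval, and $r<0.0344$.

\medskip
Parts c and d give
\[
\Sigma_4=12q+3r<0.4062+0.1032=0.5094,
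\]
which contradicts Eq. (\ref{need}). Therefore $z_c\le\tanh^{-1}0.2224$.\qed

\section{Discussion}

\subsection{The critical temperature and the EPF}

The upper bounds on $z_c$ compare as follows.

\begin{center}
\begin{tabular}{lcc}
\hline
 & Upper bound & Excess over the Monte Carlo value\\
\hline
Fr\"ohlich et al. (1976) & 0.25274 & 14.0\%\\
Qiu (2026), analytic & 0.23071 & 4.1\%\\
Qiu (2026), computer-assisted & 0.22940 & 3.5\%\\
Theorem \ref{thm2} & 0.22618 & 2.0\%\\
\hline
\end{tabular}
\end{center}

With Qiu's lower bound, which we have not improved, $0.21642<z_c<0.22618$. The EPF (\ref{epf}) first becomes singular when
\[
3\alpha\sinh2z=\sqrt{2\cosh^32z+3\sinh^22z+2}.
\]
This can occur at the true critical point only if $1.647<\alpha<1.707$.

No choice of $\alpha$ in Wei's range makes the EPF exact. Its expansion is $\log2+(\frac32-\frac38\alpha^2)z^2+O(z^4)$, whereas $\phi=\log2+\frac32z^2+O(z^4)$. The EPF therefore departs from $\phi$ at second order, while $\phi_0$ in Eq. (\ref{phi0}) departs from it at eighth order. Theorem \ref{thm1} is only a one-sided bound, however. It does not compete numerically with the long series, and it says nothing about the singularity of the specific heat.

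\subsection{Future work}

If $\Sigma_2,\Sigma_4,\Sigma_6$ are set to zero, the condition $Z''>6Z'$ of subsection \ref{six} becomes $(1-t)(1-5t)>0$. Its threshold is the Bethe value $t=1/5$. Our argument can thus be read as a rigorous upper estimate of the loop correction to the Bethe approximation. Two improvements seem possible. One is to bound from below the slack in Lemma \ref{four}, which we have discarded. The other is to delete a bond or a plaquette instead of a single site.

\section{Conclusions}

The exact critical temperature of the simple cubic Ising model is still not known in closed form.

We have proved: (1) a reverse inequality of Simon type, which bounds the PF from below in terms of the LGF; (2) a condition on seven spins that is necessary for finite susceptibility when $z\ge\frac18\log5$; (3) monotonicity and concavity of $B=AE-E^2\widehat G$, which strengthen the infrared bound and tie the energy to Watson's integral. Combining (2) and (3) with a four-spin inequality gives $\epsilon/kT_c<0.22618$.

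\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Aizenman, M., Barsky, D. J., Fern\'andez, R., 1987. The phase transition in a general class of Ising-type models is sharp. J. Stat. Phys. 47, 343.

Aizenman, M., Duminil-Copin, H., 2021. Marginal triviality of the scaling limits of critical 4D Ising and $\phi_4^4$ models. Ann. Math. 194, 163.

Callen, H. B., 1963. A note on Green functions and the Ising model. Phys. Lett. 4, 161.

Ellis, R. S., Monroe, J. L., 1975. A simple proof of the GHS and further inequalities. Commun. Math. Phys. 41, 33.

Ferrenberg, A. M., Xu, J., Landau, D. P., 2018. Pushing the limits of Monte Carlo simulations for the three-dimensional Ising model. Phys. Rev. E 97, 043301.

Fisher, M. E., 1967. Critical temperatures of anisotropic Ising lattices. II. General upper bounds. Phys. Rev. 162, 480.

Friedli, S., Velenik, Y., 2017. Statistical Mechanics of Lattice Systems. Cambridge University Press.

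Fr\"ohlich, J., Israel, R., Lieb, E. H., Simon, B., 1978. Phase transitions and reflection positivity. I. Commun. Math. Phys. 62, 1.

Fr\"ohlich, J., Simon, B., Spencer, T., 1976. Infrared bounds, phase transitions and continuous symmetry breaking. Commun. Math. Phys. 50, 79.

Guttmann, A. J., Enting, I. G., 1993. Series studies of the Potts model. I. The simple cubic Ising model. J. Phys. A 26, 807.

Kramers, H. A., Wannier, G. H., 1941. Statistics of the two-dimensional ferromagnet. Part I. Phys. Rev. 60, 252.

Li, J., Li, Y., Qi, Y., Sun, H.-Y., 2026. Differential transcendence and non-holonomicity of the three-dimensional Ising model. arXiv:2612.02396.

Newman, C. M., 1975. Gaussian correlation inequalities for ferromagnets. Z. Wahrsch. Verw. Gebiete 33, 75.

Onsager, L., 1944. Crystal statistics. I. Phys. Rev. 65, 117.

Qiu, Z., 2026. Upper and lower bounds for the critical point of the three-dimensional Ising model. arXiv:2611.31872.

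Simon, B., 1980. Correlation inequalities and the decay of correlations in ferromagnets. Commun. Math. Phys. 77, 111.

Watson, G. N., 1939. Three triple integrals. Quart. J. Math. 10, 266.

Wei, R. Q., 2019. An empirical partition function for the simple cubic Ising model with a zero external magnetic field. arXiv:1905.06183.

}

\end{document}
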